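\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\sj}{\mathrm{SJ}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}

\title{A Short Proof of the Length Bound for\\ Sliced Wasserstein Confidence Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manole, Balakrishnan and Wasserman built finite-sample confidence intervals for the
trimmed Sliced Wasserstein distance from quantile confidence bands. Their main theorem
shows that the length of these intervals adapts to the regularity of the two
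distributions and to the distance between them. We give a short proof of this theorem.
We enclose the confidence interval in an interval that does not depend on the data, and
bound the length of the latter with Tonelli's theorem. The proof needs no
differentiability assumption on the bands, and it reduces the Monte Carlo term from
$N^{-1/2r}$ to $N^{-1/2}$, where $N$ is the number of directions and $r$ is the order of
the distance. We also give short proofs of their minimax lower bound and of their
estimation rate for the untrimmed distance.
\end{abstract}

\section{Introduction}

On the real line, the Wasserstein distance of order $r\ge1$ between distributions with
cumulative distribution functions (CDFs) $F$ and $G$ is
\[
\Big(\int_0^1|F^{-1}(u)-G^{-1}(u)|^r\,du\Big)^{1/r}.
\]
Averaging its $r$-th power over one-dimensional projections gives the Sliced Wasserstein
distance on $\R^d$ \citep{rabin}. Discarding the levels $u$ near $0$ and $1$, as in
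\citet{munk}, makes it insensitive to the tails.

Because of this formula, confidence bands for $F^{-1}$ and $G^{-1}$ yield a confidence
interval for the distance. \citet{mbw}, henceforth MBW, proposed this construction. Its
coverage is easy to check, and the difficulty lies in its length. Their Theorem~3 bounds
the length for a general family of bands. For the standard bands and samples of size $n$,
it gives the order $n^{-1/2r}$ in general, and the order $n^{-1/2}$ when the distributions
are either regular or separated, up to logarithms and a Monte Carlo error.

The purpose of this note is to prove that theorem simply. Let $\Delta$ be the absolute
difference between the two population quantile functions. When the bands are valid, they
lie in deterministic envelopes, whose widths add up to a function $w$. The confidence
interval then lies between the $L^r$ norms of $(\Delta-w)_+$ and $\Delta+w$, so its length
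is controlled by the single integral
\[
\int(\Delta+w)^{r-1}w .
\]
By H\"older's inequality it remains to bound $w$ in $L^1$ and in $L^r$. Each bound takes
one interchange of integrals.

\medskip\noindent\textbf{Our Contributions.}
Our theorems carry the same numbers as their counterparts in MBW.
\begin{itemize}
\item The main contribution is the proof of the length bound, Theorem~\ref{thm:length}.
It covers every band, order and dimension allowed by MBW, under fewer hypotheses and with a
smaller Monte Carlo term. It consists of Appendices~\ref{app:prelim}
and~\ref{app:length}, and uses only textbook facts.
\item We prove the matching lower bound, Theorem~\ref{thm:lower}, from one Bernoulli pair
and one exponential scale family.
\item We prove the untrimmed rate, Theorem~\ref{thm:untrimmed}, by the same interchange of
integrals as for the $L^1$ bound on $w$. No peeling or uniform concentration inequality is
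needed.
\end{itemize}

\noindent\textbf{Notation.}
We write $\lambda$ for Lebesgue measure, $\vee$ and $\wedge$ for maximum and minimum,
$x_+=x\vee0$, and $0^0=1$. The symbol $\lesssim$ hides a constant whose dependence is stated
where it is used. The quantile function $F^{-1}(u)=\inf\{x:F(x)\ge u\}$ is defined for all
real $u$, with values in $[-\infty,\infty]$. For $u\in(0,1)$ it satisfies
\begin{equation}\label{eq:switch}
F^{-1}(u)\le x\iff u\le F(x).
\end{equation}

\section{Background and Related Work}

\subsection{The Trimmed Sliced Wasserstein Distance}

Let $X\sim P$ and $Y\sim Q$ take values in $\R^d$. For $\theta$ in the unit sphere
$\mathbb S^{d-1}$, let $F_\theta$ and $G_\theta$ be the CDFs of $X^\top\theta$ and
$Y^\top\theta$. We observe i.i.d.\ samples of sizes $n$ from $P$ and $m$ from $Q$. Their
empirical measures are $P_n,Q_m$, with projected CDFs $F_{\theta,n},G_{\theta,m}$.

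Fix a probability measure $\mu$ on $\mathbb S^{d-1}$. For $d\ge2$ it is absolutely
continuous with respect to surface measure. For $d=1$ it is uniform on $\{\pm1\}$, or the
point mass at $1$ if one does not slice. Given $\delta\in[0,1/2)$, put
\[
I=[\delta,1-\delta],\quad I'=[\delta/2,1-\delta/2],\quad
\nu=\mu\otimes\mathrm{Unif}(I),\quad
\Delta(\theta,u)=|F_\theta^{-1}(u)-G_\theta^{-1}(u)|,
\]
and define
\[
\sw_{r,\delta}(P,Q)=\|\Delta\|_{L^r(\nu)},\qquad
\sw_{\infty,\delta}^{(r-1)}(P,Q)=\int\sup_{u\in I}\Delta(\theta,u)^{r-1}\,d\mu(\theta).
\]
We write $W$ for $\sw$ when $d=1$, and omit $\delta$ when it is zero. Since
$F_{-\theta}^{-1}(u)=-F_\theta^{-1}(1-u)$ for almost every $u$, the directions $\theta$ and
$-\theta$ give the same one-dimensional distance $W_{r,\delta}$. The moment classes we use are
\[
\calK_{r,\rho}(b)=\Big\{P:\int\big(\E|X^\top\theta|^\rho\big)^{r/\rho}d\mu(\theta)\le b\Big\},
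\qquad
\overline\calK_2(b)=\big\{P:\E\|X\|^2\le b\big\}.
\]

Let $p_\theta$ be the density of the absolutely continuous part of the law of
$X^\top\theta$. Following \citet{bobkov}, MBW measure the regularity of $P$ by
\begin{equation}\label{eq:sj}
\sj_{r,\delta}(P)=\int\bigg(\frac{\sqrt{u(1-u)}}{p_\theta(F_\theta^{-1}(u))}\bigg)^r d\nu(\theta,u).
\end{equation}
This value is understood to be $\infty$ unless, for $\mu$-almost every $\theta$, we have
$p_\theta>0$ almost everywhere on $[F_\theta^{-1}(\delta),F_\theta^{-1}(1-\delta)]$. The proviso
is implicit in MBW. They assign the value $\infty$ to laws with a gap in the support, and
they use finiteness through the absolute continuity of $F_\theta^{-1}$, which entails this
positivity \citep[Appendix~A]{bobkov}. We show in Section~\ref{sec:length} that the proviso
cannot be omitted.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:length} known to us is in Appendix~E of MBW, and
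we compare the two proofs after the statement. Intervals of this kind have since been used
by \citet{you}. Asymptotic inference, which we do not discuss, is treated by \citet{rdl} and
in the references given there.

More is known about Theorem~\ref{thm:untrimmed}. MBW proved it with an extra logarithmic
factor, by peeling and a self-normalized concentration inequality. The removal of that
factor is not new. It follows from the work of \citet{staudt}, who decompose an optimal
plan into compactly supported pieces. It is also proved by \citet{tran}, who uses localized
quantile estimates and peeling, and who treats $r\le\rho\le2r$ as well. For compact
supports, \citet[Proposition~1]{nietert} obtain the rate by integrating the pointwise
standard deviation of the empirical CDF, as in the classical analysis of $W_1$
\citep{bobkov}. Our proof is a weighted version of that computation.

\section{Estimating the Sliced Wasserstein Distance}

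We first state the two estimation results. Neither is used in the proof of
Theorem~\ref{thm:length}, but the first identifies the rates that the intervals should attain.

\subsection{The Minimax Lower Bound}

For independent samples, let
\[
\calR_{nm}(\Gamma;s_1,s_2)=\inf_{\widehat S}\,\sup_{P,Q}\,\E\big|\widehat S-\sw_{r,\delta}(P,Q)\big|.
\]
The infimum is over all estimators. The supremum is over $P,Q\in\calK_{r,2}(b)$ with
$\sj_{r,\delta}(P)\le s_1$, $\sj_{r,\delta}(Q)\le s_2$ and $\sw_{r,\delta}(P,Q)\ge\Gamma$. We
take $s_1,s_2>0$, since otherwise there are no such pairs.

\begin{theorem}\label{thm:lower}
Let $b,r\ge1$ and $\delta\in(0,1/2)$. With constants depending only on $b,r,\delta$:
\begin{enumerate}
\item[(i)] $\calR_{nm}(0;\infty,\infty)\gtrsim n^{-1/2r}+m^{-1/2r}$;
\item[(ii)] $\calR_{nm}(0;s_1,s_2)\gtrsim s_1^{1/r}n^{-1/2}+s_2^{1/r}m^{-1/2}$
if $s_1\vee s_2\le b^r/2$;
\item[(iii)] $\calR_{nm}(\Gamma;\infty,\infty)\gtrsim n^{-1/2}+m^{-1/2}$
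if $0<\Gamma\le b^{1/r}/12$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Like MBW, we apply Le Cam's method to laws on a
line, and we use their two-atom construction for (i). For (ii) they use three constructions
and four cases, according to the sizes of $s_1,s_2,n,m$. Within a scale family the distance
is proportional to the difference of the scales, and this removes the case analysis.

\subsection{The Untrimmed Distance}

\begin{theorem}\label{thm:untrimmed}
Let $b,r\ge1$, $\rho>2r$ and $P,Q\in\calK_{r,\rho}(b)$. There is a constant $C$, depending
only on $r$ and $\rho$, such that
\[
\E\big|\sw_r^r(P_n,Q_m)-\sw_r^r(P,Q)\big|\le Cb\,(n^{-1/2}+m^{-1/2}).
\]
If moreover $\sw_r(P,Q)\ge\Gamma>0$, then
$\E|\sw_r(P_n,Q_m)-\sw_r(P,Q)|\le Cb\,\Gamma^{1-r}(n^{-1/2}+m^{-1/2})$.
\end{theorem}

The proof is in Appendix~\ref{app:untrimmed}. It does not require the two samples to be
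independent of each other.

\section{Finite-Sample Confidence Intervals}

\subsection{The Construction}

For $\tau\in(0,1)$ and $k\ge1$, let $\gamma_{\tau,k}$ and $\eta_{\tau,k}$ be real functions on a
fixed interval containing $(0,1)$. We assume throughout that they form a quantile band:
for every CDF $F$, the empirical CDF $F_k$ of $k$ independent draws satisfies
\begin{equation}\label{eq:band}
\Prob\Big(F_k^{-1}(\gamma_{\tau,k}(u))\le F^{-1}(u)\le F_k^{-1}(\eta_{\tau,k}(u))
\text{ for all }u\in(0,1)\Big)\ge1-\tau/2 .
\end{equation}

\begin{example}\label{ex:dkw}
The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart} gives \eqref{eq:band} with
$\gamma_{\tau,k}(u)=u-\beta_{\tau,k}$ and $\eta_{\tau,k}(u)=u+\beta_{\tau,k}$, where
$\beta_{\tau,k}=\sqrt{\log(4/\tau)/(2k)}$.
\end{example}

Draw $\theta_1,\dots,\theta_N$ i.i.d.\ from $\mu$, independently of the data. Let $\mu_N$ be
their empirical measure and $\nu_N=\mu_N\otimes\mathrm{Unif}(I)$. Fix $\alpha\in(0,1)$ and put
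$a=\alpha/N$. Let $A(\theta,u)$ and $B(\theta,u)$ be the smallest and largest values of $|x-y|$ over
\[
x\in\big[F_{\theta,n}^{-1}(\gamma_{a,n}(u)),\,F_{\theta,n}^{-1}(\eta_{a,n}(u))\big],\qquad
y\in\big[G_{\theta,m}^{-1}(\gamma_{a,m}(u)),\,G_{\theta,m}^{-1}(\eta_{a,m}(u))\big].
\]
The interval of MBW is
\[
C_{nm}^{(N)}=\big[\,\|A\|_{L^r(\nu_N)},\ \|B\|_{L^r(\nu_N)}\big].
\]
By a union bound, it contains the Monte Carlo approximation $\|\Delta\|_{L^r(\nu_N)}$ of
$\sw_{r,\delta}(P,Q)$ with probability at least $1-\alpha$.

\subsection{The Bound on the Length}\label{sec:length}

Fix $\epsilon\in(0,1)$ and put $\varepsilon=(\epsilon\wedge\alpha)/N$. The width of the band is
measured by
\[
\tilde\kappa_k=\gamma_{\varepsilon,k}^{-1}-\eta_{\varepsilon,k}^{-1},\qquad
\kappa_k=\sup_{I'}\tilde\kappa_k .
\]
We impose three conditions.
\begin{itemize}
\item[\textbf{B1}] The functions $\gamma_{\tau,k}$ and $\eta_{\tau,k}$ are strictly increasing.
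As $\tau$ or $k$ grows, $\gamma_{\tau,k}$ does not decrease and $\eta_{\tau,k}$ does not increase.
\item[\textbf{B2}] For $k\in\{n,m\}$, $\gamma_{\varepsilon,k}(\delta)\ge\delta/2$ and
$\eta_{\varepsilon,k}(1-\delta)\le1-\delta/2$.
\item[\textbf{B3}] There is $K\ge1$ such that, for $k\in\{n,m\}$, $t\in I'$ and
$s\in[\gamma_{\varepsilon,k}(t),\eta_{\varepsilon,k}(t)]$, the following ratio is defined and satisfies
\[
\frac1K\le\frac{\tilde\kappa_k(s)}{\eta_{\varepsilon,k}(t)-\gamma_{\varepsilon,k}(t)}\le K .
\]
\end{itemize}
Each is implied by the condition of the same name in MBW, who also assume differentiability
and a bound on the derivatives of compositions such as
$\gamma_{\varepsilon,k}^{-1}\circ\eta_{\varepsilon,k}$. They define $\tilde\kappa_k$ as the largest
difference among the inverses of $\gamma_{a,k},\gamma_{\varepsilon,k},\eta_{a,k},\eta_{\varepsilon,k}$,
which is the same function under \textbf{B1}. Next, let
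\begin{align*}
U_n(P)&=\frac1{1-2\delta}\int\sup_{u\in I,\ |h|\le\kappa_n}
 \big|F_\theta^{-1}(u+h)-F_\theta^{-1}(u)\big|^{r-1}d\mu(\theta),\\
V_n(P)&=\frac1{1-2\delta}\int\!\!\int_{I'}
 \bigg(\frac{\tilde\kappa_n(u)}{p_\theta(F_\theta^{-1}(u))}\bigg)^rdu\,d\mu(\theta),
\end{align*}
define $U_m(Q)$ and $V_m(Q)$ in the same way, and put
\begin{align*}
\Psi_1&=\big(\sw_{\infty,\delta}^{(r-1)}(P,Q)+U_n(P)+U_m(Q)\big)\sqrt{b/\delta}\,(\kappa_n+\kappa_m),\\
\Psi_2&=\big(\sw_{r,\delta}^r(P,Q)+V_n(P)+V_m(Q)\big)^{\frac{r-1}r}\big(V_n(P)^{1/r}+V_m(Q)^{1/r}\big).
\end{align*}
Finally, let $\Psi=\Psi_1$ if $\sj_{r,\delta/2}(P)\vee\sj_{r,\delta/2}(Q)=\infty$, and
$\Psi=\Psi_1\wedge\Psi_2$ otherwise. The quantity $\psi_{\varepsilon,nm}+\varphi_{\varepsilon,nm}$ of
MBW equals $\Psi_1$ in the first case and $\Psi_2$ in the second, so it is at least $\Psi$.

\begin{theorem}\label{thm:length}
Let $r,b\ge1$, $\alpha,\epsilon\in(0,1)$, $0<\delta<\delta_0<1/2$ and $P,Q\in\overline\calK_2(b)$.
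Assume \textup{\textbf{B1}--\textbf{B3}} and $\kappa_{n\wedge m}\le\delta/2$. There is $c>0$, depending
only on $r,\delta_0,K$, such that with probability at least $1-\epsilon$,
\[
\lambda(C_{nm}^{(N)})\le\big\{\sw_{r,\delta}^r(P,Q)+c\,(\Psi+\varkappa_N)\big\}^{1/r}-\sw_{r,\delta}(P,Q).
\]
The variable $\varkappa_N\ge0$ is random only through $\mu_N$. It vanishes when $d=1$, and in general
\[
\E\varkappa_N\le(72b/\delta)^{r/2}N^{-1/2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:length}. Three of its ingredients come from MBW: inverting
the band to compare empirical with population quantiles, the two forms of H\"older's
inequality, and the use of Jensen's inequality and an interchange of integrals in the regular
case. The last of these is a form of Schur's test \citep{schur}.

The remainder is different. MBW expand each branch of the maxima defining $A$ and $B$ around
its population value. The expansions have data-dependent intermediate points, which must be
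bounded anew in each regime, and the remainders are integrated by changes of variables with
controlled Jacobians. We treat both endpoints at once through one deterministic width, so
neither intermediate points nor Jacobians occur. We also pass from $\mu_N$ to $\mu$ only
once, before any density enters. At that stage the integrands are bounded, and a variance
bound gives the rate $N^{-1/2}$.

\paragraph{The Resulting Rates.}
In Example~\ref{ex:dkw}, write $\beta_k=\beta_{\varepsilon,k}$. Then $\tilde\kappa_k\equiv2\beta_k$,
and the conditions on the band hold with $K=1$ as soon as $4\beta_{n\wedge m}\le\delta$. Let
$S=\sw_{r,\delta}(P,Q)$ and
$v=\sj_{r,\delta/2}^{1/r}(P)\beta_n+\sj_{r,\delta/2}^{1/r}(Q)\beta_m$. With constants depending on
$b,r,\delta$, we have $\Psi_1\lesssim\beta_n+\beta_m$ by Lemma~\ref{lem:prelim}(i) below, and
$\Psi_2\lesssim(S\vee v)^{r-1}v$. The map $x\mapsto(S^r+x)^{1/r}-S$ is subadditive and is at most
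$x^{1/r}\wedge xS^{1-r}$. On the event of the theorem, therefore,
\[
\lambda(C_{nm}^{(N)})\lesssim
\begin{cases}
(\beta_n+\beta_m)^{1/r}+\varkappa_N^{1/r}&\text{always},\\
v+\varkappa_N^{1/r}&\text{if }v<\infty,\\
\Gamma^{1-r}(\beta_n+\beta_m+\varkappa_N)&\text{if }S\ge\Gamma>0 .
\end{cases}
\]
The powers of $n$ and $m$ are those in the three parts of Theorem~\ref{thm:lower}.

The second line shows why \eqref{eq:sj} needs its proviso when $r>1$. Take $d=N=1$, $n=m$, and
$P=Q$ uniform on $[0,1]\cup[2,3]$, so that the integral in \eqref{eq:sj} is finite. When the
bands cover, $A=0$. However, $B\ge1/2$ wherever the band for $P$ spans the gap, and this
happens on a set of levels of measure of order $n^{-1/2}$. The length is thus at least of
order $n^{-1/2r}$.

\section{Conclusion and Discussion}

In the proof of Theorem~\ref{thm:length}, the samples enter through one union bound and the
directions through one variance bound. The rest is a deterministic estimate on increments
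of a quantile function. The two-sided inequality in \textbf{B3} is needed only for the bound
by $\Psi_2$. Since no derivative of the band is taken, the theorem also covers piecewise
linear bands satisfying its hypotheses. We have not revisited the limit theorem and the
bootstrap results of MBW, which rest on different arguments.

\appendix

\section{Preliminary Technical Results}\label{app:prelim}

\begin{lemma}\label{lem:prelim}
\textup{(i)} If a real random variable $X$ has CDF $F$, then for $\rho>0$, $x\in\R$ and $u\in(0,1)$,
\[
|x|^\rho\big(F(x)\wedge(1-F(x))\big)\le\E|X|^\rho,\qquad
|F^{-1}(u)|^\rho\big(u\wedge(1-u)\big)\le\E|X|^\rho .
\]
\textup{(ii)} Under \eqref{eq:band} and \textup{\textbf{B1}}, we have
$\gamma_{\tau,k}(u)\le u\le\eta_{\tau,k}(u)$ for all $u\in(0,1)$.
\end{lemma}

\begin{proof}
(i) We have $\Prob(|X|\ge|x|)\ge\Prob(X\le x)\wedge\Prob(X\ge x)$. The right side is at least
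$F(x)\wedge(1-F(x))$, and for $x=F^{-1}(u)$ it is at least $u\wedge(1-u)$. Apply Markov's inequality.

(ii) Suppose that $u<s<1\wedge\gamma_{\tau,k}(u)$, and let $F$ be uniform on $[0,1]$. By
\eqref{eq:band} and \textbf{B1}, $\Prob(F_j^{-1}(s)\le u)\ge1/2$ for all $j\ge k$. This is impossible,
since $F_j^{-1}(s)\to s$ by the law of large numbers. In the same way,
$0\vee\eta_{\tau,k}(u)<s<u$ would give $\Prob(F_j^{-1}(s)\ge u)\ge1/2$ for all $j\ge k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Choose $z\in\R^d$ with $\int|z^\top\theta|^rd\mu(\theta)=1$, and note that $z^\top\theta\ne0$ for
$\mu$-almost every $\theta$. On the line, multiplying the random variables by $t\neq0$
multiplies $W_{r,\delta}^r$, $\sj_{r,\delta}$ and $(\E X^2)^{r/2}$ by $|t|^r$. The embedding
$x\mapsto xz$ therefore preserves the distance and all the constraints, and we may take $d=1$.
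By symmetry, it suffices to obtain the terms involving $n$.

Le Cam's two-point bound says that the risk is at least $\frac12|T-T'|(1-\mathrm{TV})$, where
$T,T'$ are the target values of two admissible pairs and $\mathrm{TV}$ is the total variation
distance between the corresponding laws of the data. Pinsker's inequality says that
$\mathrm{TV}\le\sqrt{\KL/2}$ \citep[Chapter~2]{tsybakov}. Hence, if $(P,Q)$ and $(P',Q)$ are admissible
and $\KL(P',P)\le1/n$, then
\begin{equation}\label{eq:lecam}
\calR_{nm}\ge\tfrac18\,|W_{r,\delta}(P',Q)-W_{r,\delta}(P,Q)|.
\end{equation}

For (i), let $P=Q=\mathrm{Ber}(1/2)$ and $P'=\mathrm{Ber}(1/2+h)$, where $h=(1/2-\delta)/\sqrt n$.
Then $\KL(P',P)\le\chi^2(P',P)=4h^2\le1/n$. The quantile functions differ by $1$ on
$(1/2-h,1/2]\subseteq I$ and agree elsewhere. Thus $W_{r,\delta}^r(P',Q)=1/(2\sqrt n)$, and
\eqref{eq:lecam} gives (i).

For (ii) and (iii), let $E_\sigma$ be the exponential law with mean $\sigma$. Its second moment is
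$2\sigma^2$, its $u$-quantile is $-\sigma\log(1-u)$, and its density there is $(1-u)/\sigma$. Hence
\[
\sj_{r,\delta}(E_\sigma)\le(\sigma/\sqrt\delta)^r,\qquad W_{r,\delta}(E_\sigma,E_\tau)=\omega\,|\sigma-\tau|,
\]
where $\omega=\|\log(1-u)\|_{L^r(\mathrm{Unif}(I))}\ge\log2$ by Jensen's inequality. Take
\[
P=E_\sigma,\qquad P'=E_{(1+n^{-1/2})\sigma},\qquad Q=E_\tau,\qquad0<\tau\le\sigma/2 .
\]
Then $\KL(P',P)=n^{-1/2}-\log(1+n^{-1/2})\le1/n$, and the right side of \eqref{eq:lecam} equals
$\omega\sigma/(8\sqrt n)$. All three laws lie in $\calK_{r,2}(b)$ if $\sigma\le b^{1/r}/4$.
For (ii), both pairs are admissible with $\sigma=\sqrt\delta\,s_1^{1/r}/(4b)\le1/4$ and
$\tau=(\sigma/2)\wedge(\sqrt\delta\,s_2^{1/r})$. For (iii), take $\sigma=2\tau=b^{1/r}/4$, so that both
distances are at least $b^{1/r}(\log2)/8\ge\Gamma$. \qed

\section{Proof of Theorem~\ref{thm:untrimmed}}\label{app:untrimmed}

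We replace one distribution at a time, using the following bound.

\begin{lemma}\label{lem:one}
Let $\rho>2r$. Let $P$ be a law on $\R$ with $\int|x|^\rho dP\le1$, and let $Q'$ be a possibly random
law on $\R$ with $\E\int|y|^\rho dQ'\le1$. Then
$\E|W_r^r(P_n,Q')-W_r^r(P,Q')|\le C_{r,\rho}\,n^{-1/2}$.
\end{lemma}

Fix $\theta$, and let $M_\theta^\rho=\E|X^\top\theta|^\rho\vee\E|Y^\top\theta|^\rho$. If $0<M_\theta<\infty$,
divide the projections by $M_\theta$. Apply the lemma to pass from $(P_n,Q_m)$ to $(P,Q_m)$, and
again, with the roles exchanged, to pass to $(P,Q)$. The expected error in direction $\theta$ is
then at most $C_{r,\rho}M_\theta^r(n^{-1/2}+m^{-1/2})$, which is also true if $M_\theta=0$. Since
$\int M_\theta^r\,d\mu\le2b$, the first claim follows. The second follows from
$y^{r-1}|x-y|\le|x^r-y^r|$ for $x,y\ge0$. \qed

\subsection{Proof of Lemma~\ref{lem:one}}

Let $F,F_n,G$ be the CDFs of $P,P_n,Q'$. For each $u$, integrate the derivative of
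$x\mapsto|x-G^{-1}(u)|^r$ from $F^{-1}(u)$ to $F_n^{-1}(u)$. By \eqref{eq:switch}, up to endpoints, $x$
lies between these two points exactly when $u$ lies between $F(x)$ and $F_n(x)$. Tonelli's
theorem gives
\begin{equation}\label{eq:horizontal}
|W_r^r(P_n,Q')-W_r^r(P,Q')|\le r\int_\R\bigg|\int_{F(x)}^{F_n(x)}|x-G^{-1}(u)|^{r-1}du\bigg|\,dx .
\end{equation}
Put $q=(r-1)/\rho<1/2$, $v(x)=F(x)\wedge(1-F(x))$ and $Z=(\int|y|^\rho dQ')^q$. By Jensen's inequality,
$\E Z^2\le1$. If $v(x)=0$, the inner integral vanishes almost surely. Otherwise
Lemma~\ref{lem:prelim}(i) gives
\[
|x-G^{-1}(u)|^{r-1}\le2^{r-1}\big(v(x)^{-q}+Zu^{-q}+Z(1-u)^{-q}\big).
\]
The function $u^{-q}$ is nonincreasing. Its mean over any subinterval of $[0,1]$ with an endpoint
at $F(x)$ is therefore at most its mean over $[0,F(x)]$, which is $F(x)^{-q}/(1-q)\le2v(x)^{-q}$. The
same bound holds for $(1-u)^{-q}$ by reflection. So the inner integral in \eqref{eq:horizontal} has
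absolute value at most
\[
2^{r-1}(1+4Z)\,v(x)^{-q}\,|F_n(x)-F(x)|.
\]
Since $\E|F_n(x)-F(x)|^2\le v(x)/n$, the Cauchy--Schwarz inequality bounds its expectation by
$5\cdot2^{r-1}n^{-1/2}v(x)^{1/2-q}$. Finally, $v(x)^{1/2-q}\le1\wedge|x|^{-(\rho/2-r+1)}$ by
Lemma~\ref{lem:prelim}(i), and this is integrable because $\rho>2r$. \qed

\section{Proof of Theorem~\ref{thm:length}}\label{app:length}

\paragraph{Step 0: Setup.}
Fix $k\in\{n,m\}$, and abbreviate $\gamma_{\varepsilon,k},\eta_{\varepsilon,k},\tilde\kappa_k,\kappa_k$ to
$\gamma,\eta,\tilde\kappa,\kappa$. By \textbf{B1}, $\kappa\le\kappa_{n\wedge m}\le\delta/2$. For $u\in I'$, define
\[
u^-=\eta^{-1}(\gamma(u)),\qquad u^+=\gamma^{-1}(\eta(u)).
\]
Then $u^-\le u\le u^+$, because $\gamma(u)\le\eta(u)$. By the definition of $\tilde\kappa$,
\begin{equation}\label{eq:halves}
u-u^-=\tilde\kappa(\gamma(u)),\qquad u^+-u=\tilde\kappa(\eta(u)).
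\end{equation}
If $u\in I$, then $\gamma(u)$ and $\eta(u)$ lie in $I'$ by \textbf{B2}, and so
\begin{equation}\label{eq:window}
[u^-,u^+]\subseteq[u-\kappa,u+\kappa]\subseteq I' .
\end{equation}
We need one estimate, which is proved in Appendix~\ref{app:width}.

\begin{lemma}\label{lem:width}
Let $F$ be the CDF of a law on $\R$ whose absolutely continuous part has density $p$. For $u\in I$,
let $w(u)=F^{-1}(u^+)-F^{-1}(u^-)$.
\begin{enumerate}
\item[(i)] If $|F^{-1}|\le M$ on $I'$, then $\int_Iw(u)\,du\le4M\kappa$.
\item[(ii)] If $p>0$ almost everywhere on $[F^{-1}(\delta/2),F^{-1}(1-\delta/2)]$, then
\[
\int_Iw(u)^r\,du\le(2K^4)^r\int_{I'}\bigg(\frac{\tilde\kappa(t)}{p(F^{-1}(t))}\bigg)^rdt .
\]
\end{enumerate}
\end{lemma}

Let $w_P(\theta,\cdot)$ be this width for $F_\theta$ with $k=n$, and let $w_Q(\theta,\cdot)$ be the width for
$G_\theta$ with $k=m$. In Steps 1--3, put $w=w_P+w_Q$ and
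\[
S=\|\Delta\|_{L^r(\nu)}=\sw_{r,\delta}(P,Q),\qquad H=\int(\Delta+w)^{r-1}w\,d\nu .
\]
Define $S_N$ and $H_N$ in the same way with $\nu_N$ in place of $\nu$. None of these quantities
depends on the samples. By Lemma~\ref{lem:prelim}(i), $|F_\theta^{-1}|$ and $|G_\theta^{-1}|$ are at most
$M=\sqrt{2b/\delta}$ on $I'$, for every $\theta$.

\paragraph{Step 1: Removing the Data.}
Condition on the directions and apply \eqref{eq:band} with $\tau=\varepsilon$ to the $2N$ projected
samples. All these bands are valid with probability at least $1-N\varepsilon\ge1-\epsilon$, and we
work on this event. Let $\theta\in\{\theta_1,\dots,\theta_N\}$ and $u\in I$. The band inequalities at
$u^-$ and $u^+$ read
\[
F_\theta^{-1}(u^-)\le F_{\theta,n}^{-1}(\gamma_{\varepsilon,n}(u)),\qquad
F_{\theta,n}^{-1}(\eta_{\varepsilon,n}(u))\le F_\theta^{-1}(u^+).
\]
Since $a\ge\varepsilon$, the band at level $a$ lies inside the band at level $\varepsilon$. Hence every
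$x$ in the definition of $A$ and $B$ lies in $[F_\theta^{-1}(u^-),F_\theta^{-1}(u^+)]$, and so is within
$w_P$ of $F_\theta^{-1}(u)$. Likewise every $y$ is within $w_Q$ of $G_\theta^{-1}(u)$. Therefore
\[
C_{nm}^{(N)}\subseteq[L,R],\qquad\text{where}\quad
L=\|(\Delta-w)_+\|_{L^r(\nu_N)},\quad R=\|\Delta+w\|_{L^r(\nu_N)} .
\]
Put $\ell=R-L$. For $x\ge y\ge0$ we have $(x-y)x^{r-1}\le x^r-y^r\le r(x-y)x^{r-1}$. Using the first
inequality for $R$ and $L$, and the second under the integral, we get
\begin{equation}\label{eq:ell}
\ell R^{r-1}\le R^r-L^r\le2rH_N .
\end{equation}

\paragraph{Step 2: Removing the Directions.}
If $S\le2R$, then $S+\ell\le3R$, and \eqref{eq:ell} gives
\[
(S+\ell)^r-S^r\le r\ell(3R)^{r-1}\le2r^23^{r-1}H_N .
\]
If $S>2R$, then $\ell$ and $S_N$ are at most $R<S/2$, and so
\[
(S+\ell)^r\le2^rS^r\le2^{r+1}(S^r-S_N^r).
\]
In both cases, for a constant $c_r$ depending only on $r$,
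\begin{equation}\label{eq:main}
(S+\ell)^r\le S^r+c_r(2H+\varkappa_N),\qquad\text{where}\quad
\varkappa_N=(H_N-2H)_++|S_N^r-S^r| .
\end{equation}
Since $\Delta+w\le6M$, each of $H_N$ and $S_N^r$ is an average of $N$ i.i.d.\ variables in
$[0,(6M)^r]$. Their means are $H$ and $S^r$, and their standard deviations are at most
$(6M)^r/(2\sqrt N)$. Thus $\E\varkappa_N\le(6M)^rN^{-1/2}=(72b/\delta)^{r/2}N^{-1/2}$. If $d=1$, then
$S_N=S$ and $\mu_N\le2\mu$, so $\varkappa_N=0$.

\paragraph{Step 3: Bounding $H$.}
By \eqref{eq:window}, $w_P(\theta,u)\le2\sup_{|h|\le\kappa_n}|F_\theta^{-1}(u+h)-F_\theta^{-1}(u)|$, and
likewise for $w_Q$. Also $(x+2y+2z)^{r-1}\le5^{r-1}(x^{r-1}+y^{r-1}+z^{r-1})$ for $x,y,z\ge0$. Hence
Lemma~\ref{lem:width}(i) gives
\[
H\le\frac{4M(\kappa_n+\kappa_m)}{1-2\delta}\int\sup_{u\in I}(\Delta+w)^{r-1}d\mu
\le\frac{4\sqrt2\cdot5^{r-1}}{1-2\delta_0}\,\Psi_1 .
\]
If $\sj_{r,\delta/2}(P)$ and $\sj_{r,\delta/2}(Q)$ are finite, then Lemma~\ref{lem:width}(ii) applies for
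$\mu$-almost every $\theta$. It gives $\|w\|_{L^r(\nu)}\le2K^4(V_n(P)^{1/r}+V_m(Q)^{1/r})$, and by
H\"older's inequality,
\[
H\le\big(S+\|w\|_{L^r(\nu)}\big)^{r-1}\|w\|_{L^r(\nu)}\le(6K^4)^r\,\Psi_2 .
\]
Insert these bounds in \eqref{eq:main} and take $r$-th roots. Since $\lambda(C_{nm}^{(N)})\le\ell$, the
theorem follows. \qed

\subsection{Proof of Lemma~\ref{lem:width}}\label{app:width}

(i) By \eqref{eq:switch}, $\int_Iw$ is the area of the set $\{(u,x):u\in I,\ u^-\le F(x)<u^+\}$. By
\eqref{eq:window}, every point of this set satisfies $|x|\le M$ and $|u-F(x)|\le\kappa$. Integrating first in
$u$, the area is at most $2\kappa\cdot2M$.

\medskip\noindent
(ii) For $u,t\in I'$, write $u\sim t$ if the intervals $[\gamma(u),\eta(u)]$ and $[\gamma(t),\eta(t)]$ meet.
This relation is symmetric, and it is equivalent to $t\in[u^-,u^+]$. Suppose $u\sim t$, let $s$ be a
common point of the two intervals, and put $h=\eta-\gamma$. Then \eqref{eq:halves} and four uses of
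\textbf{B3} give
\begin{equation}\label{eq:compare}
u^+-u^-\le2Kh(u)\le2K^2\tilde\kappa(s)\le2K^3h(t)\le2K^4\tilde\kappa(t).
\end{equation}
The last step uses $t\in[\gamma(t),\eta(t)]$, from Lemma~\ref{lem:prelim}(ii).

Let $g(t)=1/p(F^{-1}(t))$. Fix $u\in I$, and let $D$ be the open interval $(F^{-1}(u^-),F^{-1}(u^+))$.
Since $p>0$ almost everywhere on $D$, and $p\,dx\le dF$ as measures,
\[
w(u)=\lambda(D)\le\int_D\frac{dF}p=\int_{\{t:\,F^{-1}(t)\in D\}}g(t)\,dt\le\int_{u^-}^{u^+}g(t)\,dt .
\]
By Jensen's inequality and \eqref{eq:compare},
\[
w(u)^r\le(u^+-u^-)^{r-1}\int_{u^-}^{u^+}g(t)^r\,dt
\le\int_{\{t\in I':\,t\sim u\}}\big(2K^4\tilde\kappa(t)\big)^{r-1}g(t)^r\,dt .
\]
Integrate over $u\in I$ and apply Tonelli's theorem. For fixed $t\in I'$, the points $u\sim t$ lie in
$[t^-,t^+]$ by symmetry. This interval has length at most $2K^4\tilde\kappa(t)$, by \eqref{eq:compare}
with $u=t$, which proves (ii). \qed

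\end{document}
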